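\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\E{\mathcal{E}}
\newcommand\B{\mathcal{B}}
\newcommand\cc{\mathfrak{c}}
\newcommand\eps{\varepsilon}
\newcommand\vk{\varkappa}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing for the KdV hierarchy]{Sharp symplectic non-squeezing for the whole KdV hierarchy on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

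\begin{abstract}
Every equation of the KdV hierarchy is shown to generate a global flow on the symplectic space $\dot H^{-1/2}(\R)$ which cannot squeeze any ball into any cylinder of smaller radius. The radius is optimal for each ball and each time. Ntekoume proved non-squeezing for the KdV equation itself and a restricted class of cylinders. We also treat balls centered in $H^{-1}(\R)$ and infinite combinations of the flows with arbitrary entire dispersion relation, and we extend every normalized symplectic capacity to an invariant of these flows. The main tool is an estimate for the displacement of a potential under the hierarchy, obtained from analyticity in the spectral parameter.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries equation
\begin{equation}\label{KdV}\tag{KdV}
\tfrac{d}{dt}q=-q'''+6qq'
\end{equation}
for a real function on the line belongs to an infinite family of commuting evolutions. Set $G_0=1$ and define differential polynomials $G_1,G_2,\dots$ in $q$, without constant term, by
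\[
G_{j+1}'=\tfrac14G_j'''-qG_j'-\tfrac12q'G_j .
\]
To a real polynomial $\omega(\zeta)=\sum t_j\zeta^j$ we attach the equation
\begin{equation}\label{hier}
\tfrac{d}{dt}q=-2\sum_j t_j\,G_{j+1}',
\end{equation}
whose linear part is $\omega(\partial_x^2/4)q'$. The choice $\omega=-4\zeta$ gives \eqref{KdV}, and $\omega=\zeta^j$ gives the member of the hierarchy of order $2j+1$. By inverse scattering, \eqref{hier} is globally solvable in the Schwartz class $\mathcal S$. We write $\Phi_\omega$ for its time-one map, so that the time-$T$ map is $\Phi_{T\omega}$.

These equations are formally Hamiltonian on the symplectic Hilbert space
\[
\HH=\dot H^{-\frac12}(\R),\qquad \|q\|_\HH^2=\int\frac{|\hat q(\xi)|^2}{|\xi|}\,d\xi,\qquad \Omega(u,v)=\int u\,\partial_x^{-1}v\,dx .
\]
The Fourier multiplier $J$ with symbol $i\operatorname{sgn}\xi$ is a complex structure, and $\Omega(u,v)=(Ju,v)_\HH$. In finite dimensions, symplectic maps obey the following constraint.

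\begin{theorem}[Gromov, \cite{Gro}]\label{gromov}
Let $\phi$ be a symplectomorphism of $\C^n$ and $B\subset\C^n$ a ball of radius $R$. The projection of $\phi(B)$ to the first complex coordinate has area at least $\pi R^2$.
\end{theorem}

For this formulation in terms of area see \cite{EG} or \cite[Remark 1.4]{KVZ21}. Our aim is to prove the same statement for the whole hierarchy. First we need the flows to exist. Let $\E$ be the additive group of entire functions that are real on $\R$, with the topology of locally uniform convergence. Recall that $\omega$ has \emph{exponential type} if $|\omega(\zeta)|\le Ce^{C|\zeta|}$ for some $C$. By a \emph{phase space for $\omega\in\E$} we mean
\[
X=H^s(\R)\ \text{ with } -1\le s\le-\tfrac12,\qquad\text{or}\qquad X=\HH\ \text{ if $\omega$ has exponential type.}
\]
In particular, $\HH$ is a phase space for every equation \eqref{hier}.

\begin{theorem}\label{wp}
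The map $(\omega,q)\mapsto\Phi_\omega(q)$ extends uniquely to a continuous action of $\E$ on $H^{-1}(\R)$. If $X$ is a phase space for $\omega$, then $(t,q)\mapsto\Phi_{t\omega}(q)$ is a continuous flow on $X$, and $\Phi_\omega$ is bounded on bounded subsets of $X$.
\end{theorem}

For $z\in H^{-1}$ let $B(z,R)=\{z+h:\|h\|_\HH<R\}$. We identify $X^*$ with $H^{-s}$ or $\dot H^{1/2}$ through the real pairing $\langle l,q\rangle=\int lq$. A \emph{complex coordinate on $X$} is a functional
\[
\ell(q)=\langle l,q\rangle+i\langle Jl,q\rangle,\qquad l\in X^*,\quad \|l\|_{\dot H^{1/2}}=1 .
\]
On $\HH$ these are precisely the complex-linear functionals of norm one. Here is the main result.

\begin{theorem}\label{main}
Let $\omega\in\E$, let $X$ be a phase space for $\omega$, and let $z\in X$ and $R>0$.
\begin{enumerate}
\item For all $l_1,l_2\in X^*$,
\[
\area\bigl\{\langle l_1,\Phi_\omega(q)\rangle+i\langle l_2,\Phi_\omega(q)\rangle:\ q\in B(z,R)\bigr\}\ \ge\ \pi R^2\,|\langle l_1,l_2'\rangle| .
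\]
\item For every complex coordinate $\ell$ on $X$, $\gamma\in\C$, and $0<r<R$, there is $q\in B(z,R)$ with $|\ell(\Phi_\omega(q))-\gamma|>r$.
\item For every $r>R$ there is a complex coordinate $\ell$ on $X$ such that $|\ell(\Phi_\omega(q))-\ell(z)|<r$ for all $q\in B(z,R)$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Ntekoume \cite{Nte}. Reading the complex pairing of that paper as a complex coordinate, she proved (2) for \eqref{KdV}, that is $\omega=-4T\zeta$, with $X=H^{-1/2}$ and $X=H^{-1}$. She also discussed the area formulation. Theorem~\ref{main} covers all the other equations of the hierarchy and their infinite combinations. It is stronger for \eqref{KdV} too: the case $X=\HH$ removes the hypothesis $l\in L^2$ of \cite[Theorem 1.2]{Nte}, so every cylinder of the symplectic space is allowed.

\begin{remark}
The functionals in Theorem~\ref{main} range over the full dual of the phase space. The bound $s\ge-1$ is necessary for the flow to be continuous \cite{Mol}. The group $\E$ cannot be replaced by a larger class of power series. Indeed, the soliton $q=-2\kappa^2\sech^2(\kappa x)$ has $G_{j+1}=\kappa^{2j}G_1$, so $\Phi_\omega(q)=q(\cdot+\omega(\kappa^2))$. Hence the flows attached to the partial sums of $\sum t_j\zeta^j$ converge in $H^{-1}$ on all solitons only if the series is entire. We do not determine whether $\HH$ remains invariant when $\omega$ grows faster than exponentially.
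\end{remark}

Theorem~\ref{gromov} fails for general symplectomorphisms of a Hilbert space, as Abbondandolo \cite{Abb} recently showed, although it holds when the image of the ball is convex \cite{AM}. For PDE, the subject began with Kuksin \cite{Kuk}, who treated compact perturbations of linear flows and constructed a capacity that they preserve; see \cite{Hong} for an extension. Bourgain \cite{Bou} handled the periodic cubic NLS. Periodic KdV was treated in \cite{CKSTT} and again in \cite{Nte}, and periodic equations with higher dispersion and the nonlinearity $qq'$ in \cite{HK}. The first results for PDE in infinite volume are due to Killip, Visan, and Zhang \cite{KVZ19,KVZ21}, who brought out the role of the weak topology.

The higher members of the hierarchy are much less regular than \eqref{KdV}. Their solution maps are not $C^2$ on any $H^s(\R)$ \cite{Pil}. With a weight at low frequencies, iteration gives local well-posedness of \eqref{KdV} in a range of spaces containing $\HH$ \cite{Kato1}, but for the fifth order equation it stops at regularity $-\frac14$ \cite{Kato2}. On the circle, the fifth order flow has no continuous extension below $L^2$ \cite{KM}. On the line, well-posedness in $H^{-1}$ was proved by Killip and Visan \cite{KV} for \eqref{KdV}, by Bringmann, Killip, and Visan \cite{BKV} for the fifth order equation, and by Klaus, Koch, and Liu \cite{KKL} for each member of the hierarchy. The last two works rely on local smoothing. What is new in Theorem~\ref{wp} is the passage to entire $\omega$ and the invariance of $\HH$ under the higher flows. Actions of the group of entire functions on more special classes of potentials appear in \cite{SW,Kot}.

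We use the commuting flows of \cite{KV} and, as in \cite{KKL}, linear combinations of them. In our notation these are the maps $\Phi_\rho$ with $\rho$ rational. The key estimate, Proposition~\ref{key}, says that if $|\omega|\le1/K$ on the disc $|\zeta|<64K^2$, then
\[
\Phi_\omega(q)-q=f'+\mu,\qquad \|f\|_{L^2}^2+\|\mu\|_{L^1}\lesssim\int\frac{|\hat q(\xi)|^2}{\xi^2+4K^2}\,d\xi ,
\]
for $K$ large in terms of $\|q\|_{H^{-1}}$, however $\omega$ behaves outside the disc. The proof uses only that the Jost solutions of the two potentials are related by a matrix which is holomorphic in the spectral parameter, including across the spectrum. This view of integrable flows has been advocated by Remling and Ong \cite{Rem,OR}. The estimate gives convergence of the rational flows uniformly on balls of $\HH$. It also controls low frequencies, which yields the invariance of $\HH$ and part (3) of Theorem~\ref{main}.

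As in \cite{Nte}, symplectic rigidity is then inherited from the commuting flows. We approximate those by a Galerkin scheme directly on the line, in place of the passage through large circles in \cite{KVZ19,KVZ21,Nte}. This approximation transfers more than non-squeezing. By a \emph{normalized capacity} we mean a function $\cc$ from the open subsets of all $\C^n$ to $[0,\infty]$ such that $\cc(U)\le\cc(V)$ whenever a symplectomorphism of $\C^n$ maps $U$ into $V$, $\cc(\lambda U)=\lambda^2\cc(U)$ for $\lambda>0$, and the unit ball and unit cylinder have capacity $\pi$. The Gromov width and the Hofer--Zehnder capacity are examples. Formula \eqref{cap} below attaches to $\cc$ a function $\cc_\infty$ on bounded subsets of $H^{-1}$.

\begin{theorem}\label{capacity}
For every normalized capacity $\cc$, the function $\cc_\infty$ is monotone, translation invariant, and homogeneous of degree two. Moreover:
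\begin{enumerate}
\item $\cc_\infty(B(z,R))=\pi R^2$. If $Q$ is bounded in a phase space $X$ and $|\ell-\gamma|\le r$ on $Q$ for a complex coordinate $\ell$ on $X$, then $\cc_\infty(Q)\le\pi r^2$.
\item $\cc_\infty(\Phi_\omega(Q))=\cc_\infty(Q)$ for all $\omega\in\E$ and all equicontinuous $Q\subset H^{-1}$, in particular for all bounded subsets of $\HH$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

We use $\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. All potentials are real. Unless a dependence is indicated, implicit constants and the constants $C$ are absolute.

\subsection{Equicontinuity}
For $K\ge1$ put
\[
\|q\|_{H^{-1}_K}^2=\int\frac{|\hat q(\xi)|^2}{\xi^2+4K^2}\,d\xi,\qquad \B_{\delta,K}=\bigl\{q:\|q\|_{H^{-1}_K}<\delta K^{\frac12}\bigr\}.
\]
The balls $\B_{\delta,K}$ increase with $K$ and eventually contain any bounded subset of $H^{-1}$. The rescaling
\begin{equation}\label{scale}
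\tilde q(x)=K^{-2}q(x/K),\qquad \|\tilde q\|_{H^{-1}_1}=K^{-\frac12}\|q\|_{H^{-1}_K},
\end{equation}
maps $\B_{\delta,K}$ onto $\B_{\delta,1}$.

We call $Q\subset H^{-1}$ \emph{equicontinuous} if it is bounded and $\sup_{q\in Q}\|q\|_{H^{-1}_K}\to0$ as $K\to\infty$. Compact sets are equicontinuous. So is each ball $B(z,R)$, since $\|h\|_{H^{-1}_K}\le K^{-1/2}\|h\|_\HH$.

\subsection{Diagonal Green's function and commuting flows}
Let $L=-\partial_x^2+q$ and $\mathbf R(\kappa;q)=(L+\kappa^2)^{-1}$, and let $g(x;\kappa;q)=\langle\delta_x,\mathbf R(\kappa;q)\delta_x\rangle$. The following facts are proved in \cite[Sections 2 and 3]{KV}; we have applied \eqref{scale} to them. Equation \eqref{flow} is the $H_\vk$ flow of that paper, in a moving frame and with time rescaled.

\begin{proposition}[\cite{KV}]\label{KV}
There are $\delta_1>\delta_0>0$ with the following properties.
\begin{enumerate}
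\item Let $\vk\ge1$. On $\B_{\delta_1,\vk}$ the operators $\mathbf R(\vk;q):H^{-1}\to H^1$ are uniformly bounded, the map $q\mapsto g(\vk;q)-\frac1{2\vk}$ is real analytic and Lipschitz from $H^{-1}$ to $H^1$, it preserves $\mathcal S$, and
\begin{equation}\label{gL2}
\|g(\vk;q)-\tfrac1{2\vk}\|_{L^2}\lesssim\vk^{-2}\|q\|_{H^{-1}_\vk}.
\end{equation}
On the same ball there is a real analytic function $\alpha(\vk;q)$ with
\begin{equation}\label{alpha}
\frac{\delta\alpha}{\delta q}=\frac1{2\vk}-g(\vk;q),\qquad \alpha(\vk;q)\approx\vk^{-1}\|q\|^2_{H^{-1}_\vk}.
\end{equation}
\item Let $K\ge1$. Starting from $\B_{\delta_0,K}$, the flows
\begin{equation}\label{flow}
\tfrac d{dt}q=-4\vk\,g'(\vk;q),\qquad\vk\ge K,
\end{equation}
can be applied in succession for arbitrary times without leaving $\B_{\delta_1,K}$. They commute, preserve $\mathcal S$, and conserve $\alpha(\kappa;q)$ for all $\kappa\ge K$.
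\end{enumerate}
\end{proposition}

Let $D_K=\{\zeta\in\C:|\zeta|<64K^2\}$, and let $\mathcal R_K$ be the group of finite sums
\[
\rho(\zeta)=\sum_i\frac{c_i}{\vk_i^2-\zeta},\qquad c_i\in\R,\quad\vk_i\ge9K .
\]
For such $\rho$ let $\Phi_\rho$ be the composition of the time-$c_i$ maps of \eqref{flow} with $\vk=\vk_i$. On $\B_{\delta_0,K}$ these maps are continuous, they satisfy $\Phi_\rho\circ\Phi_{\tilde\rho}=\Phi_{\rho+\tilde\rho}$, and by \eqref{alpha}
\begin{equation}\label{cons}
\|\Phi_\rho(q)\|_{H^{-1}_\kappa}\approx\|q\|_{H^{-1}_\kappa}\qquad\text{for all }\kappa\ge K .
\end{equation}

\subsection{Complex energies}
For $q\in\mathcal S$ and $\re\kappa>0$, let $\psi_\pm(x;\kappa)$ be the Jost solutions of $\psi''=(q+\kappa^2)\psi$, normalized by $e^{\pm\kappa x}\psi_\pm\to1$ as $x\to\pm\infty$. They are holomorphic in $\kappa$. Off the spectrum, $g=\psi_+\psi_-/W$, where $W=\psi_+\psi_-'-\psi_+'\psi_-$. Where $g\ne0$, define $w_\pm$ by $\psi_\pm'/\psi_\pm=\mp(\kappa+w_\pm)$. Then
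\begin{equation}\label{ricc}
q=w_-'+2\kappa w_-+w_-^2,\qquad \frac1g=2\kappa+w_++w_-,\qquad w_\pm=\frac{1-2\kappa g\mp g'}{2g}.
\end{equation}
We need bounds that deteriorate only polynomially near the spectrum. Throughout,
\[
d=\re\kappa,\qquad\mathcal A=\{\kappa:1\le|\kappa|<8,\ d>0\}.
\]

\begin{lemma}\label{complex}
Let $q\in\mathcal S$, with $\eps=\|q\|_{H^{-1}_1}$ sufficiently small. There is a function $\eta\ge0$ with $\|\eta\|_{L^2}\lesssim\eps$ such that
\[
d\lesssim|g(x;\kappa)|\lesssim d^{-1},\qquad |w_\pm(x;\kappa)|\le d^{-4}\eta(x)\qquad(x\in\R,\ \kappa\in\mathcal A).
\]
\end{lemma}

\begin{proof}
We work on the larger set $\mathcal A^*=\{\frac12\le|\kappa|\le9,\ d>0\}$. Multiplication by $q$ has norm $O(\eps)$ from $H^1$ to $H^{-1}$. Hence $L\ge-\frac18$, and the quadratic form of $L+1$ is comparable to the square of the $H^1$ norm. For $\kappa\in\mathcal A^*$, according as $|\im\kappa|\ge\frac18$ or not, we have
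\begin{equation}\label{cases}
|\im\kappa^2|\ge d/4\qquad\text{or}\qquad\re\kappa^2\ge7/32 .
\end{equation}
In both cases $d(1+\lambda)\lesssim|\lambda+\kappa^2|\lesssim1+\lambda$ for $\lambda\ge-\frac18$. By the spectral theorem,
\begin{equation}\label{res}
\|\mathbf R(\kappa;q)\|_{H^{-1}\to H^1}\lesssim d^{-1},
\end{equation}
so $|g|\lesssim d^{-1}$. Also $g(x;\kappa)=\int(\lambda+\kappa^2)^{-1}d\nu_x(\lambda)$ for a positive measure $\nu_x$ on the spectrum, and
\[
\int\frac{d\nu_x(\lambda)}{(1+\lambda)^2}=\|\mathbf R(1;q)\delta_x\|_{L^2}^2=\|\mathbf R(1;0)\delta_x\|_{L^2}^2+O(\eps)\approx1 .
\]
Taking the imaginary part of $g$ in the first case of \eqref{cases}, and the real part in the second, gives $|g|\gtrsim d$.

For a test function $f$, the resolvent identity gives
\[
\int f\,\bigl(g-\tfrac1{2\kappa}\bigr)\,dx=-\tr\bigl\{f\,\mathbf R(\kappa;q)\,q\,\mathbf R(\kappa;0)\bigr\}.
\]
With $\Lambda=(1-\partial_x^2)^{-1/2}$, the Hilbert--Schmidt norm of $\Lambda f\Lambda$ equals $\|f\|_{H^{-1}_1}$. By \eqref{res} and duality, $\|g-\frac1{2\kappa}\|_{H^1}\lesssim d^{-2}\eps$. Now \eqref{ricc} yields $\|w_\pm\|_{L^2}\lesssim d^{-3}\eps$. Put
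\[
\eta(x)^2=C\sum_\pm\iint_{\mathcal A^*}(\re\kappa)^6\,|w_\pm(x;\kappa)|^2\,dA(\kappa),
\]
where $dA$ is area measure. Then $\|\eta\|_{L^2}\lesssim\eps$. For $\kappa\in\mathcal A$, the disc of radius $d/16$ about $\kappa$ lies in $\mathcal A^*$. The mean value inequality on that disc gives $|w_\pm|^2\le d^{-8}\eta^2$ if $C$ is large.
\end{proof}

The powers of $d$ will be removed by an elementary case of Levinson's log-log theorem; compare \cite{Dom}.

\begin{lemma}\label{loglog}
Let $r\ge1$, and let $u\ge0$ be continuous and subharmonic on $\{r-1<|\kappa|<r+1\}$, with $u\le M|\re\kappa|^{-8}$. Then $u\lesssim M$ on $|\kappa|=r$.
\end{lemma}

\begin{proof}
Let $|\kappa_0|=r$ and $h(\kappa)=\frac12-|\kappa-\kappa_0|$. We may assume $u(\kappa_0)>0$. Let $\kappa_1$ maximize $h^8u$ on $\{h\ge0\}$, and put $h_1=h(\kappa_1)>0$. On the disc of radius $h_1/2$ about $\kappa_1$ we have $u\le2^8u(\kappa_1)$. The strip $|\re\kappa|<2^{-11}h_1$ covers a fraction at most $2^{-9}$ of this disc. The mean value inequality gives
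\[
u(\kappa_1)\le\tfrac12u(\kappa_1)+M(2^{-11}h_1)^{-8}.
\]
Thus $2^{-8}u(\kappa_0)\le h_1^8u(\kappa_1)\lesssim M$.
\end{proof}

\section{An estimate for linked potentials}\label{sec:key}

We isolate the one property of the flows that the estimate requires. Write $\Psi_\pm=(\psi_\pm,\psi_\pm')^T$.

\begin{definition}
Let $\omega$ be holomorphic on $D_K$ and real on $D_K\cap\R$. We say that $q_0\in\mathcal S$ is \emph{linked to $q_1\in\mathcal S$ by $\omega$ on $D_K$} if for each $x$ there is a holomorphic map $U(x;\cdot):D_K\to SL_2(\C)$ with
\begin{equation}\label{link}
U(x;\kappa^2)\,\Psi_\pm(x;\kappa;q_0)=e^{\mp\kappa\omega(\kappa^2)}\,\Psi_\pm(x;\kappa;q_1)
\end{equation}
whenever $\re\kappa>0$ and $\kappa^2\in D_K$.
\end{definition}

Links can be composed and inverted, which adds and negates the functions $\omega$. Since $\det U=1$, linked potentials have the same Wronskian $W$.

\begin{lemma}\label{lax}
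If $q(t)$ is a Schwartz solution of \eqref{hier}, then $q(0)$ is linked to $q(1)$ by $\omega$ on every $D_K$. If $q\in\mathcal S\cap\B_{\delta_0,K}$ and $\rho\in\mathcal R_K$, then $q$ is linked to $\Phi_\rho(q)$ by $\rho$ on $D_K$.
\end{lemma}

\begin{proof}
We use the classical zero-curvature representation. For
\[
\mathbf A=\begin{pmatrix}0&1\\q+\zeta&0\end{pmatrix},\qquad
\mathbf B=\begin{pmatrix}-\frac12\beta'&\beta\\(q+\zeta)\beta-\frac12\beta''&\frac12\beta'\end{pmatrix},
\]
the identity $\partial_t\mathbf A-\partial_x\mathbf B+[\mathbf A,\mathbf B]=0$ is equivalent to
\[
\partial_tq=2(q+\zeta)\beta'+q'\beta-\tfrac12\beta''' .
\]
This is \eqref{hier} when $\beta=\sum_jt_j\sum_{i\le j}G_i\zeta^{j-i}$. It is \eqref{flow} when $\beta=2\vk g(\vk;q)/(\vk^2-\zeta)$, because $g'''=4(q+\vk^2)g'+2q'g$. In the second case put $\omega=1/(\vk^2-\zeta)$, with $\vk\ge9K$. In both cases $\beta-\omega$ is Schwartz in $x$ and holomorphic in $\zeta\in D_K$.

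Let $\partial_tU=\mathbf BU$ with $U|_{t=0}=I$. Then $U$ is holomorphic in $\zeta$ and $\det U=1$. By the zero-curvature identity, $U$ carries solutions of $\Psi'=\mathbf A\Psi$ at time $0$ to solutions at time $t$. As $|x|\to\infty$ it tends to $\exp\bigl(t\omega\left(\begin{smallmatrix}0&1\\\zeta&0\end{smallmatrix}\right)\bigr)$, which for $\zeta=\kappa^2$ multiplies $(1,\mp\kappa)^T$ by $e^{\mp t\kappa\omega}$. So $q(0)$ is linked to $q(t)$ by $t\omega$. The claim for $\Phi_\rho$ follows by composition.
\end{proof}

\begin{proposition}\label{key}
There is $\delta_2>0$ such that the following holds. Let $q_0,q_1\in\mathcal S\cap\B_{\delta_2,K}$ be linked by $\omega$ on $D_K$, with $|\omega|\le1/K$ on $D_K$. Put $\eps=\max_i\|q_i\|_{H^{-1}_K}$. Then
\[
q_1-q_0=f'+\mu,\qquad\|f\|_{L^2}\lesssim\eps,\qquad\|\mu\|_{L^1}\lesssim\eps^2 .
\]
\end{proposition}

\begin{proof}
Under \eqref{scale}, the function $\omega$ is replaced by $K\omega(K^2\zeta)$, while $\eps$, $\|f\|_{L^2}$, and $\|\mu\|_{L^1}^{1/2}$ are all multiplied by $K^{-1/2}$. So we may take $K=1$.

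Superscripts $0,1$ refer to the two potentials, and $[\,\cdot\,]$ denotes the value for $q_1$ minus the value for $q_0$. Let $\eta$ be the sum of the functions given by Lemma~\ref{complex} for $q_0$ and $q_1$. In Steps 1--3 we fix a point $x$ with $\eta(x)\le c$, where $c<1$ is a small absolute constant. The quantity to be estimated is
\[
m=m(x)=\int_{-\infty}^x[q]\,dy .
\]

Let $\theta(\kappa)=\kappa\omega(\kappa^2)$ and $S(\kappa)=\theta(\kappa)+\int_{-\infty}^x[w_-]\,dy$, so that $e^S=e^\theta\psi_-^1/\psi_-^0$. Integrating the first identity in \eqref{ricc} gives, on $\mathcal A$,
\begin{equation}\label{S}
S=\theta+\frac1{2\kappa}\Bigl(m-[w_-(x)]-\int_{-\infty}^x[w_-^2]\,dy\Bigr)=\frac m{2\kappa}+O(d^{-8}).
\end{equation}
Let $(a,b)$ be the first row of $U(x;\kappa^2)$. These are even holomorphic functions on $|\kappa|<8$. Divide the first row of \eqref{link} by $\psi_\mp^0$. As the Wronskians agree, we get
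\begin{equation}\label{ab}
a+b(\kappa+w_-^0)=e^S,\qquad a-b(\kappa+w_+^0)=\frac{g^1}{g^0}\,e^{-S}.
\end{equation}
Subtracting and using \eqref{ricc},
\begin{equation}\label{b}
b=g^0e^S-g^1e^{-S}.
\end{equation}
In particular $a$ and $b$ are real on $(1,8)$, and therefore on $(-8,8)$.

\emph{Step 1: $m$, $a$, and $b$ are bounded.} By \eqref{S}--\eqref{b} and evenness, the subharmonic function
\[
u=\max\bigl\{0,\ \log|a|-\tfrac{|m|}{12},\ \log|b|-\tfrac{|m|}{12}\bigr\}
\]
is $O(|\re\kappa|^{-8})$ on $6<|\kappa|<8$. Lemma~\ref{loglog} and the maximum principle give $|a|+|b|\lesssim e^{|m|/12}$ on $|\kappa|\le7$. On the other hand, at $\kappa=1$ we have $g^0,g^1\approx1$ and $S=\frac m2+O(1)$. So \eqref{b} gives
\[
e^{|m|/2}\lesssim1+|b(1)|\lesssim e^{|m|/12}.
\]
Hence $|m|\lesssim1$, and $|a|+|b|\lesssim1$ on $|\kappa|\le7$.

\emph{Step 2: $S$ is close to an odd holomorphic function.} Put $F(\kappa)=a+\kappa b$. By \eqref{ab},
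\begin{equation}\label{F}
e^S=F(\kappa)+bw_-^0,\qquad\frac{g^1}{g^0}\,e^{-S}=F(-\kappa)-bw_+^0 .
\end{equation}
By \eqref{ricc}, $g^1/g^0=1-g^1[w_++w_-]=1+O(d^{-5}\eta)$. Multiplying the two identities in \eqref{F}, we find $F(\kappa)F(-\kappa)-1=O(d^{-8}\eta)$ for $\kappa\in\mathcal A$ with $|\kappa|\le7$. The left side is even and holomorphic. So Lemma~\ref{loglog} and the maximum principle give
\[
F(\kappa)F(-\kappa)=1+O(\eta)\qquad\text{on }|\kappa|\le6 .
\]
For small $c$ it follows that $|F|\approx1$ on this disc. Moreover $F$ is real on the real axis, and $F(1)=e^{S(1)}+O(\eta)>0$. Let $\varphi=\log F$ be the branch that is real on the real axis. Then $\varphi(\kappa)+\varphi(-\kappa)=O(\eta)$. By Cauchy's estimate for $F'$, we also have $|\varphi|\lesssim1$ on $|\kappa|\le5$.

Let $\Gamma$ be the right half of the unit circle, oriented from $-i$ to $i$. By \eqref{F}, $e^{S-\varphi}=1+O(d^{-4}\eta)$ on $\Gamma$. The subset of $\Gamma$ where $d^{-4}\eta\le c$ is an arc containing the point $\kappa=1$, at which $S-\varphi$ is real. So $S-\varphi=O(d^{-4}\eta)$ on this arc. On the rest of $\Gamma$, Step 1 and \eqref{S} give $|S-\varphi|\lesssim d^{-8}\lesssim d^{-12}\eta$. Therefore
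\begin{equation}\label{odd}
S(\kappa)=\tfrac12\bigl(\varphi(\kappa)-\varphi(-\kappa)\bigr)+O(d^{-12}\eta)\qquad\text{on }\Gamma .
\end{equation}

\emph{Step 3: a contour integral.} Let $p(\kappa)=(1+\kappa^2)^{12}$, so that $|p|=(2d)^{12}$ on $\Gamma$. An odd holomorphic function on a disc containing $\overline\Gamma$ has an even primitive, so its integral over $\Gamma$ vanishes. This applies to $p\theta$, to $p\cdot(\varphi(\kappa)-\varphi(-\kappa))$, and to $(p-1)/\kappa$. Using \eqref{odd}, we obtain
\[
\int_\Gamma p\,(S-\theta)\,d\kappa=O(\eta),\qquad\int_\Gamma p\,\frac{d\kappa}\kappa=\pi i .
\]
Define, for all $y\in\R$,
\[
\mu(y)=\frac1{\pi i}\int_\Gamma p(\kappa)\,[w_-^2(y;\kappa)]\,\frac{d\kappa}\kappa,\qquad f(y)=m(y)-\int_{-\infty}^y\mu .
\]
Then $[q]=f'+\mu$ and $|\mu|\lesssim\eta^2$, so $\|\mu\|_{L^1}\lesssim\eps^2$. Inserting \eqref{S} in the first contour integral shows that
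\begin{equation}\label{good}
|f(x)|\lesssim\eta(x)\qquad\text{whenever }\eta(x)\le c .
\end{equation}

\emph{Step 4: the remaining points.} If $\delta_2$ is small, every unit interval $I$ contains a point $x_I$ with $\eta(x_I)\le\|\eta\|_{L^2(I)}\le c$. By \eqref{ricc} at $\kappa=1$, we have $f'=[w_-'+2w_-+w_-^2]-\mu$. Integrating from $x_I$ and using \eqref{good} gives
\[
|f(y)|\lesssim\eta(y)+\|\eta\|_{L^2(I)}\qquad(y\in I).
\]
Summing over a partition of $\R$ into unit intervals yields $\|f\|_{L^2}\lesssim\|\eta\|_{L^2}\lesssim\eps$.
\end{proof}

\section{Well-posedness of the hierarchy}

We begin by approximating $\omega$ with elements of $\mathcal R_K$. The size of the coefficients will matter for the invariance of $\HH$. Put
\[
M_K=2+\max_{|\zeta|\le512K^2}|\omega(\zeta)| .
\]

\begin{lemma}\label{rational}
For $\omega\in\E$ and $K\ge1$ there is $\rho_K=\sum c_i/(\vk_i^2-\zeta)\in\mathcal R_K$ with
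\[
|\omega-\rho_K|\le\tfrac1{2K}\ \text{ on }D_K,\qquad\sum|c_i|\le(KM_K)^C .
\]
\end{lemma}

\begin{proof}
Let $r=64K^2$, $n=\lceil\log_2(4KM_K)\rceil$, and $\vk_i^2=(8+\frac in)r$ for $1\le i\le n$. Put $\Pi(\zeta)=\prod(1-\zeta/\vk_i^2)$. Let $T$ be the Taylor polynomial of $\Pi\omega$ of degree $n-1$, and let $\rho_K=T/\Pi$.

Since $|\Pi|\le2^n$ on $|\zeta|\le8r$, the $k$th Taylor coefficient of $\Pi\omega$ has modulus at most $2^nM_K(8r)^{-k}$. On $D_K$ we have $|\Pi|\ge(7/8)^n$. Hence $|\omega-\rho_K|\le2M_K(2/7)^n\le\frac1{2K}$ there.

Finally, $c_i=-T(\vk_i^2)/\Pi'(\vk_i^2)$, where $|T(\vk_i^2)|\le8(9/4)^nM_K$ and
\[
|\Pi'(\vk_i^2)|\ge\frac{(i-1)!\,(n-i)!}{9r\,(9n)^{n-1}}\ge\frac1{r\,(18e)^n}.
\]
The bound on $\sum|c_i|$ follows from the choice of $n$.
\end{proof}

To take limits in Proposition~\ref{key}, let $\mathcal C(a,b)$ be the set of $v\in H^{-1}$ such that $\hat v=\xi v_1+v_2$ with $\|v_1\|_{L^2}\le a$ and $\|v_2\|_{L^\infty}\le b$. By weak-$*$ compactness, this set is closed in $H^{-1}$. Its elements satisfy
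\begin{equation}\label{Cab}
\|v\|_{H^{-1}}\lesssim a+b,\qquad\int_{\lambda'\le|\xi|\le\lambda}\frac{|\hat v(\xi)|^2}{|\xi|}\,d\xi\lesssim\lambda a^2+b^2\log\frac\lambda{\lambda'} .
\end{equation}
Decrease $\delta_0$ so that, by \eqref{cons}, each $\Phi_\rho$ with $\rho\in\mathcal R_K$ maps $\B_{\delta_0,K}$ into $\B_{\delta_2,K}$. Write $\eps_K=\|q\|_{H^{-1}_K}$. If $q\in\B_{\delta_0,K}$, and $\rho,\tilde\rho\in\mathcal R_K$ satisfy $|\rho-\tilde\rho|\le1/K$ on $D_K$, then
\begin{equation}\label{diff}
\Phi_\rho(q)-\Phi_{\tilde\rho}(q)\in\mathcal C(C\eps_K,C\eps_K^2).
\end{equation}
For $q\in\mathcal S$ this follows from Lemma~\ref{lax} and Proposition~\ref{key}. The general case follows by density.

\begin{proof}[Proof of Theorem~\ref{wp}]
\emph{Construction on $H^{-1}$.} Let $\omega\in\E$. Take any $\rho^{(n)}\in\mathcal R_{K_n}$ with $K_n\to\infty$ and $\rho^{(n)}\to\omega$ locally uniformly; Lemma~\ref{rational} provides such a sequence. Let $Q$ be equicontinuous. For each large $K$, \eqref{Cab} and \eqref{diff} give
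\[
\limsup_{n,n'\to\infty}\ \sup_{q\in Q}\|\Phi_{\rho^{(n)}}(q)-\Phi_{\rho^{(n')}}(q)\|_{H^{-1}}\lesssim\sup_{q\in Q}(\eps_K+\eps_K^2).
\]
The right side tends to zero as $K\to\infty$. Therefore
\begin{equation}\label{limit}
\Phi_\omega:=\lim_{n\to\infty}\Phi_{\rho^{(n)}}\quad\text{exists in $H^{-1}$, uniformly on equicontinuous sets.}
\end{equation}
Interlacing two sequences shows that the limit does not depend on the choice.

This agrees with the earlier meaning of $\Phi_\omega$. Indeed, let $q(t)$ be a Schwartz solution of \eqref{hier}. Then $\Phi_{\rho_K}(q(0))$ is linked to $q(1)$ by $\omega-\rho_K$ on $D_K$. The $H^{-1}_K$ norms of both tend to zero as $K\to\infty$. So Proposition~\ref{key} gives $\Phi_{\rho_K}(q(0))\to q(1)$ in $H^{-1}$.

Convergent sequences are equicontinuous. Hence \eqref{limit} shows that $\Phi_\omega$ is continuous and that $\Phi_\omega\circ\Phi_{\tilde\omega}=\Phi_{\omega+\tilde\omega}$. Passing to the limit, \eqref{diff} holds for $\omega,\tilde\omega\in\E$ with $|\omega-\tilde\omega|\le\frac1{2K}$ on $D_K$. Thus $\Phi_\omega$ depends continuously on $\omega$, uniformly on equicontinuous sets, and the action is jointly continuous. It is unique because polynomials are dense in $\E$ and $\mathcal S$ is dense in $H^{-1}$.

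We record two estimates, valid for all $\omega\in\E$ and $q\in\B_{\delta_0,K}$:
\begin{gather}
\|\Phi_\omega(q)\|_{H^{-1}_K}\approx\eps_K,\label{cons2}\\
\Phi_\omega(q)-q\in\mathcal C\bigl((KM_K)^C\eps_K,\ C\eps_K^2\bigr).\label{disp}
\end{gather}
The first is the limit of \eqref{cons}. For the second, \eqref{diff} gives $\Phi_\omega(q)-\Phi_{\rho_K}(q)\in\mathcal C(C\eps_K,C\eps_K^2)$. By \eqref{flow}, \eqref{gL2}, and \eqref{cons}, the difference $\Phi_{\rho_K}(q)-q$ is the derivative of a function of $L^2$ norm $O(\eps_K\sum|c_i|)$.

\emph{The spaces $H^s$.} Let $-1<s\le-\frac12$. For $N\ge1$ and $K$ ranging over $N,2N,4N,\dots$,
\begin{equation}\label{Hs}
\sum_KK^{2+2s}\eps_K^2\approx_s\int(\xi^2+N^2)^s|\hat q(\xi)|^2\,d\xi .
\end{equation}
For $q\in\B_{\delta_0,N}$, \eqref{cons2} shows that all the maps $\Phi_\omega$ preserve this quantity up to a constant factor. So they are bounded on bounded subsets of $H^s$. On a compact subset of $H^s$, the quantity \eqref{Hs} tends to zero uniformly as $N\to\infty$. Hence the high frequencies of $\Phi_\omega(q)$ are small in $H^s$, uniformly in $\omega$ and in $q$ in that subset. Continuity in $H^s$ now follows from continuity in $H^{-1}$.

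\emph{The space $\HH$.} It remains to control the low frequencies. If $\omega$ has exponential type, there is $A\ge1$ with $(KM_K)^C\le e^{AK^2}$ for all $K\ge1$. One value of $A$ serves for all $t\omega$ with $t$ in a bounded set. Put $\lambda_K=e^{-3AK^2}$. Apply \eqref{disp} and \eqref{Cab} on $\lambda_{2K}\le|\xi|\le\lambda_K$, and sum over $K=N,2N,\dots$. For $q\in\B_{\delta_0,N}$ and $v=\Phi_{t\omega}(q)-q$ we obtain
\[
\int_{|\xi|\le\lambda_N}\frac{|\hat v(\xi)|^2}{|\xi|}\,d\xi\lesssim\sum_K\bigl(e^{-AK^2}\eps_K^2+AK^2\eps_K^4\bigr)\lesssim\tau_N+A\tau_N^2,\qquad\tau_N:=\sum_KK\eps_K^2 .
\]
By \eqref{Hs} with $s=-\frac12$, $\tau_N$ is bounded on bounded subsets of $\HH$, and it tends to zero uniformly on compact subsets as $N\to\infty$. Combined with the result in $H^{-1/2}$, the first fact shows that $\Phi_{t\omega}$ maps bounded subsets of $\HH$ to bounded subsets of $\HH$. The second gives joint continuity in $(t,q)$.
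\end{proof}

\section{Finite dimensional approximation}

For $n\ge1$ consider the intervals $\pm[j2^{-n},(j+1)2^{-n})$ with $1\le j<4^n$. Define $P_nq$ by replacing $|\xi|^{-1/2}\hat q(\xi)$ with its average on each of these intervals, and with zero elsewhere. The ranges $E_n$ form an increasing sequence of finite-dimensional $J$-invariant subspaces of $\HH$, and $P_kP_n=P_k$ for $k\le n$. On $\HH$, the map $P_n$ is the orthogonal projection onto $E_n$, and it commutes with $J$. We give $E_n$ the norm and symplectic form of $\HH$.

The norms of $\HH$, $L^2$, $H^s$ $(-1\le s\le-\frac12)$, and $H^{-1}_K$ are weighted $L^2$ norms of $|\xi|^{-1/2}\hat q$. Each weight varies by a factor of at most two on each of our intervals. So the $P_n$ are bounded on these spaces uniformly in $n$ and $K$. They converge strongly to the identity, as one checks when $\hat q\in C_c(\R\setminus\{0\})$. The adjoints average $|\xi|^{1/2}\hat l$ in the same way, so the same argument gives
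\begin{equation}\label{dual}
P_n^*l\to l\ \text{ in }X^*\qquad\text{for every phase space $X$ and }l\in X^* .
\end{equation}

\begin{definition}
Let $Q\subset H^{-1}$ be bounded, and let $F:Q\to H^{-1}$ have bounded image. We call $F$ \emph{approximable on $Q$} if for every $k$ and $\eps>0$ there are $n\ge k$ and a symplectomorphism $\phi$ of $E_n$ with
\[
\sup_{q\in Q}\|P_kF(q)-P_k\phi(P_nq)\|_\HH<\eps .
\]
\end{definition}

\begin{lemma}\label{closure}
A uniform limit in $H^{-1}$ of maps approximable on $Q$ is approximable on $Q$. If $F_1$ is approximable on $Q$ and $F_2$ is approximable on $F_1(Q)$, then $F_2\circ F_1$ is approximable on $Q$.
\end{lemma}

\begin{proof}
The first claim holds because $P_k:H^{-1}\to E_k$ is bounded. For the second, given $k$ and $\eps$, choose $\phi_2$ on $E_m$ for $F_2$ with parameters $(k,\eps/2)$. Then choose $\phi_1$ on $E_n$ for $F_1$ with parameters $(m,\eps')$. Extend $\phi_2$ to $E_n$ as $\phi_2\times\mathrm{id}$, using the orthogonal complement of $E_m$. The symplectomorphism $\phi=(\phi_2\times\mathrm{id})\circ\phi_1$ satisfies
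\[
P_k\phi(P_nq)=P_k\phi_2\bigl(P_m\phi_1(P_nq)\bigr).
\]
Since $\phi_2$ is uniformly continuous on bounded sets, this is within $\eps/2$ of $P_k\phi_2(P_mF_1(q))$ when $\eps'$ is small.
\end{proof}

\begin{lemma}\label{galerkin}
There is $\delta_3>0$ such that for all $\vk\ge1$ and $T\in\R$, the time-$T$ map of \eqref{flow} is approximable on every equicontinuous $Q\subset\B_{\delta_3,\vk}$.
\end{lemma}

\begin{proof}
Let $Y(q)=-4\vk g'(\vk;q)$, and let $\overline\B$ be the closure of $\B_{\delta_1/2,\vk}$. By Proposition~\ref{KV}, $Y:\overline\B\to L^2$ is bounded and Lipschitz.

We first check weak continuity on equicontinuous sets; compare \cite[Section 6]{Nte}. Let $y_n\in\overline\B$ be an equicontinuous sequence with $y_n\rightharpoonup y$ in $H^{-1}$. Then $(y_n-y)\psi\to0$ in $H^{-1}$ for each $\psi\in H^1$. Indeed, the high frequencies of $y_n-y$ are uniformly small in $H^{-1}$, while the remaining part tends to zero pointwise and boundedly. Hence
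\[
g(x;\vk;y_n)-g(x;\vk;y)=-\bigl\langle\mathbf R(\vk;y_n)\delta_x,\ (y_n-y)\mathbf R(\vk;y)\delta_x\bigr\rangle\to0
\]
for each $x$. These differences are bounded in $H^1$, so
\begin{equation}\label{weak}
Y(y_n)\rightharpoonup Y(y)\quad\text{in }L^2 .
\end{equation}

For $q\in Q$ consider the system
\begin{equation}\label{gal}
\tfrac d{dt}u=P_nY(u),\qquad u(0)=P_nq .
\end{equation}
By \eqref{alpha}, it is the Hamiltonian system on $E_n$ generated by the restriction of $4\vk\alpha(\vk;\cdot)$. So it conserves $\alpha(\vk;\cdot)$. If $\delta_3$ is small, \eqref{alpha} and the uniform bound on $P_n$ show that the solutions of \eqref{gal} and of \eqref{flow} are global and remain in $\overline\B$. Multiply the Hamiltonian on $E_n$ by a smooth cutoff, equal to one near $E_n\cap\overline\B$ and compactly supported in $E_n\cap\B_{\delta_1,\vk}$. The resulting time-$T$ map $\phi_n$ is a symplectomorphism of $E_n$, and $\phi_n(P_nq)=u(T)$.

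Take any sequence $q_n\in Q$. Let $u_n$ solve \eqref{gal} with $q=q_n$, and let $v_n$ solve \eqref{flow} with $v_n(0)=q_n$. It suffices to show that every subsequence has a further subsequence along which $u_n(T)-v_n(T)\rightharpoonup0$ in $H^{-1}$.

The time derivatives of $u_n$ and $v_n$ are bounded in $L^2$, and the initial values form an equicontinuous set. So $u_n(t)$ and $v_n(t)$ are equicontinuous sequences for each $t$. By the Arzel\`a--Ascoli theorem in the weak topology, we may assume that $q_n\rightharpoonup q$, $u_n(t)\rightharpoonup u(t)$, and $v_n(t)\rightharpoonup v(t)$ for $|t|\le|T|$, where $u,v$ are Lipschitz curves in $\overline\B$. For $n\ge k$,
\[
P_ku_n(t)=P_kq_n+\int_0^tP_kY(u_n(s))\,ds .
\]
Let $n\to\infty$ using \eqref{weak}, and then let $k\to\infty$. We get $u(t)=q+\int_0^tY(u(s))\,ds$. The same argument shows that $v$ solves this equation. Since $Y$ is Lipschitz, $u=v$.
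\end{proof}

\begin{theorem}[Finite dimensional approximation]\label{fda}
For every $\omega\in\E$, the map $\Phi_\omega$ is approximable on every equicontinuous set $Q\subset H^{-1}$.
\end{theorem}

\begin{proof}
For large $K$, \eqref{cons} shows that every set $\Phi_\rho(Q)$ with $\rho\in\mathcal R_K$ is equicontinuous and lies in $\B_{\delta_3,K}$. So Lemma~\ref{galerkin} applies to each factor of $\Phi_{\rho_K}$ in turn. By Lemma~\ref{closure}, $\Phi_{\rho_K}$ is approximable on $Q$. By \eqref{limit} and the same lemma, so is $\Phi_\omega$.
\end{proof}

\section{Symplectic non-squeezing for the KdV hierarchy on the line}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $\ell=\langle l_1,\cdot\rangle+i\langle l_2,\cdot\rangle$ and $\sigma=|\langle l_1,l_2'\rangle|$. We may assume $\sigma>0$. Fix $R'<R$, and put
\[
Q=\{z+h:\|h\|_\HH\le R'\},\qquad\Sigma=\ell(\Phi_\omega(Q)).
\]
The set $Q$ is equicontinuous and weakly compact in $H^{-1}$. Its projection $P_nQ$ is a closed ball of radius $R'$ in $E_n$.

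For $n\ge k$, the real and imaginary parts of $\ell\circ P_k$ have gradients $P_k|\partial_x|l_1$ and $P_k|\partial_x|l_2$ on $E_n$. Their Poisson bracket is therefore a constant of modulus
\[
\sigma_k=\bigl|\Omega\bigl(P_k|\partial_x|l_1,\,P_k|\partial_x|l_2\bigr)\bigr|,\qquad\text{and}\qquad\sigma_k\to\sigma\ \text{ as }k\to\infty .
\]
If $\sigma_k>0$, then after dividing one of the two functionals by $\pm\sigma_k$, they form a conjugate pair in a system of linear Darboux coordinates. Theorem~\ref{gromov} gives
\begin{equation}\label{finite}
\area\bigl(\ell(P_k\phi(P_nQ))\bigr)\ge\pi R'^2\sigma_k
\end{equation}
for every symplectomorphism $\phi$ of $E_n$.

Let $0<\eps<\sigma$. By Theorem~\ref{wp}, $\Phi_\omega(Q)$ is bounded in $X$. Using \eqref{dual}, choose $k$ so that $\sigma_k>\sigma-\eps$ and $|\ell-\ell\circ P_k|<\eps$ on $\Phi_\omega(Q)$. Theorem~\ref{fda} then provides $n\ge k$ and $\phi$ with
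\[
\bigl|\ell(\Phi_\omega(q))-\ell(P_k\phi(P_nq))\bigr|<2\eps\qquad\text{for all }q\in Q .
\]
This has two consequences. First, $\ell\circ\Phi_\omega$ is a uniform limit of weakly continuous functions on $Q$, so $\Sigma$ is compact. Second, by \eqref{finite}, the $2\eps$-neighborhood of $\Sigma$ has area at least $\pi R'^2(\sigma-\eps)$. Letting $\eps\to0$ gives $\area(\Sigma)\ge\pi R'^2\sigma$. Now let $R'\uparrow R$.

(2) For a complex coordinate, $|\langle l,(Jl)'\rangle|=\|l\|^2_{\dot H^{1/2}}=1$. By (1), the set $\ell(\Phi_\omega(B(z,R)))$ is not contained in a closed disc of radius $r<R$.

(3) Take $l$ with $\|l\|_{\dot H^{1/2}}=1$ and $\hat l$ supported in $\lambda\le|\xi|\le2\lambda$. It defines a complex coordinate $\ell$ on every phase space. Let $\bar\eps_K=\sup_{q\in B(z,R)}\|q\|_{H^{-1}_K}$. For large $K$ and all $q\in B(z,R)$, \eqref{disp} and \eqref{Cab} give
\[
|\ell(\Phi_\omega(q))-\ell(z)|\le R+C\bigl(\lambda^{\frac12}(KM_K)^C\,\bar\eps_K+\bar\eps_K^{\,2}\bigr).
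\]
Since $\bar\eps_K\to0$, the right side is less than $r$ if we first take $K$ large and then $\lambda$ small.
\end{proof}

\section{Invariance of symplectic capacities}

Let $\cc$ be a normalized capacity. It is defined on open subsets of $E_n$ through any unitary identification of $E_n$ with a complex Euclidean space. For bounded $Q\subset H^{-1}$ put
\begin{equation}\label{cap}
\cc_\infty(Q)=\inf_{k,\,U}\ \limsup_{n\to\infty}\ \cc\bigl(E_n\cap P_k^{-1}U\bigr),
\end{equation}
where $k\ge1$ and $U$ ranges over the open neighborhoods of $\overline{P_kQ}$ in $E_k$. Defining a capacity through finite-dimensional subspaces is an idea of Kuksin \cite{Kuk}. The definition \eqref{cap} is adapted to the weak topology, and we do not claim that it coincides with his.

\begin{proof}[Proof of Theorem~\ref{capacity}]
Monotonicity, translation invariance, and homogeneity are inherited from $\cc$.

(1) Suppose that $Q$ is bounded in $X$ and $|\ell-\gamma|\le r$ on $Q$. Let $\eps>0$. By \eqref{dual}, for large $k$ the set $U=\{u\in E_k:|\ell(u)-\gamma|<r+\eps\}$ contains $\overline{P_kQ}$. The functional $\ell\circ P_k$ is complex-linear on $E_n$, and its norm $\|P_k^*l\|_{\dot H^{1/2}}$ tends to one as $k\to\infty$. So $E_n\cap P_k^{-1}U$ is a round cylinder whose radius is independent of $n\ge k$ and tends to $r+\eps$. Hence $\cc_\infty(Q)\le\pi r^2$.

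Taking $X=H^{-1}$ and $\gamma=\ell(z)$ gives $\cc_\infty(B(z,R))\le\pi R^2$. Conversely, for $Q=B(z,R)$, each set $E_n\cap P_k^{-1}U$ in \eqref{cap} contains $P_nQ$, which is a ball of radius $R$.

(2) Let $U\subset E_k$ be an open neighborhood of the compact set $\overline{P_k\Phi_\omega(Q)}$. By Theorem~\ref{fda}, there are $m\ge k$ and a symplectomorphism $\phi$ of $E_m$ with $P_k\phi(\overline{P_mQ})\subset U$. Then
\[
V=\phi^{-1}(E_m\cap P_k^{-1}U)
\]
is an open neighborhood of $\overline{P_mQ}$ in $E_m$. For $n\ge m$, the map $\phi\times\mathrm{id}$ carries $E_n\cap P_m^{-1}V$ onto $E_n\cap P_k^{-1}U$, so these two sets have the same capacity. Therefore $\cc_\infty(Q)\le\cc_\infty(\Phi_\omega(Q))$.

By \eqref{cons2}, $\Phi_\omega(Q)$ is equicontinuous as well. Applying the inequality just proved to this set and to $-\omega$ gives the reverse inequality.
\end{proof}

\end{document}
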